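\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SSE}{\mathrm{SSE}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{remark}{Remark}[section]

\title{Approximating minimum $k$-cut below factor $2$\\ via principal partition sequence and small-set expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

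\begin{document}
\maketitle

\begin{abstract}
Minimum $k$-cut asks for a partition of an edge-weighted $n$-vertex graph into $k$ non-empty parts that cuts the least weight. Saran and Vazirani gave a $(2-2/k)$-approximation in 1991. The later polynomial-time algorithms, including the one based on the principal partition sequence, also have factor $2-O(1/k)$, and the known ways to beat $2$ by a constant take time exponential in $k$. We replace the last step of the principal partition sequence based algorithm by a search for small non-expanding sets and prove the following:
\begin{enumerate}
\item Minimum $k$-cut has a deterministic polynomial-time $(2-\Omega(1/\log k))$-approximation.
\item For every sufficiently small constant $\eps>0$, it has a deterministic $(2-\eps)$-approximation that runs in subexponential time $2^{O(k^{O(\eps)})}n^{O(1)}$.
\item It has a polynomial-time $(2-\eps)$-approximation for some constant $\eps>0$ if and only if a search version of small-set expansion is solvable in polynomial time. This is a converse to Manurangsi's hardness reduction.
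\end{enumerate}
We also show that the first two results do not extend to symmetric submodular functions given by an evaluation oracle.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $G=(V,E)$ be an undirected graph on $n$ vertices with non-negative rational edge weights $w$. For a partition $\cP$ of $V$, let $c(\cP)$ be the total weight of the edges whose ends lie in different parts. In \emph{minimum $k$-cut}, we are given $G$ and an integer $2\le k\le n$, and we seek a partition attaining
\[
\OPT:=\min\{c(\cP):\ \cP\text{ is a partition of }V\text{ into }k\text{ non-empty parts}\}.
\]
The problem is solvable in polynomial time for each fixed $k$ and is NP-hard when $k$ is part of the input \cite{GH94}. We consider the latter setting.

Since $2c(\cP)$ is the sum of the cut values of the parts, minimum $k$-cut is a special case of symmetric submodular $k$-partition, and it is the example from which that subject grew. Chandrasekaran and Wang \cite{CW23} proved that the principal partition sequence based algorithm of Narayanan, Roy, and Patkar \cite{NRP96} has factor $2$ for symmetric and posimodular submodular functions and factor $4/3$ for monotone ones. These constants are optimal in the oracle model \cite{San21}. Oracle lower bounds do not apply to explicitly given graphs, so the question of how far below $2$ one can go for graphs remains. We review what is known (see also Table \ref{tab:factors}).

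\vspace{2mm}
\noindent\textbf{Polynomial time.} Greedy splitting and Gomory--Hu trees give factor $2-2/k$ \cite{SV95}. The principal partition sequence \cite{NRP96,Bar00,RS08} and the covering LP \cite{NR01,CQX20} give factor $2-2/n$. Greedy splitting by minimum $h$-cuts gives factor $2-h/k+O(h^2/k^2)$ in time $n^{O(h)}$ \cite{XCY11}. In polynomial time, each of these methods gains only $O(1/k)$ over $2$.

\vspace{2mm}
\noindent\textbf{Superpolynomial time.} Gupta, Lee, and Li \cite{GLL18a} gave the first algorithm with a constant factor below $2$ and running time of the form $F(k)\,n^{O(1)}$. The factor was improved to $1.81$ \cite{GLL18b} and to $5/3+\eps$ \cite{KL20}. Lokshtanov, Saurabh, and Surianarayanan \cite{LSS20} then achieved $1+\eps$ in time $(k/\eps)^{O(k)}n^{O(1)}$. To our knowledge, no constant factor below $2$ was known in time $2^{o(k)}n^{O(1)}$.

\vspace{2mm}
\noindent\textbf{Small-set expansion.} Manurangsi \cite{Ma18} proved that a $(2-\eps)$-approximation is NP-hard for every constant $\eps>0$, assuming the Small Set Expansion Hypothesis \cite{RS10}. We will use the following search version of the underlying problem. Call a rational matrix $A$ \emph{substochastic} if it is symmetric and non-negative, has zero diagonal, and has row sums at most $1$. For a non-empty set $T$ of indices, put
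\[
A(T):=\sum_{u,v\in T}A_{uv}\qquad\text{and}\qquad \dens(T):=\frac{A(T)}{|T|}.
\]
If $A$ is the weight matrix of a $1$-regular graph, then $1-\dens(T)$ is the edge expansion of $T$. For $\eta,g\in(0,1)$, the problem $\SSE(\eta,g)$ is as follows.\footnote{Requiring all row sums to equal $1$ changes $g$ by at most a factor of $2$. Take $\lceil 2m/g\rceil+1$ disjoint copies of $A$ and spread the missing degree of each vertex evenly over its other copies. The new edges add at most $g/2$ to the density of a set of size at most $m$.}
\begin{quote}
Given a substochastic matrix $A$ and an integer $m$, with the promise that some set of size at most $m$ has density at least $1-\eta$, find a set of size at most $m$ and density at least $g$.
\end{quote}
Here the size bound $m$ is part of the input, whereas in the hypothesis of \cite{RS10} it is a fixed fraction of the number of vertices.

\subsection{Our Results}\label{sec:results}
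We reduce the task of beating factor $2$ to small-set expansion, with only a linear loss in the parameter $\eta$ (Theorem \ref{thm:reduction}). This leads to three results.
\begin{enumerate}
\item There is an absolute constant $\kappa>0$ such that minimum $k$-cut has a deterministic polynomial-time $(2-\kappa/\log k)$-approximation (Theorem \ref{thm:main}).

\item There are absolute constants $\eps_0,\gamma>0$ such that, for every fixed $\eps\in(0,\eps_0]$, minimum $k$-cut has a deterministic $(2-\eps)$-approximation that runs in time $2^{O(k^{2\gamma\eps})}n^{O(1)}$ (Theorem \ref{thm:main}). The exponent of $n$ does not depend on $\eps$.

\item Minimum $k$-cut has a polynomial-time approximation with some constant factor below $2$ if and only if $\SSE(\eta,g)$ is solvable in polynomial time for some constants $\eta,g>0$ (Theorem \ref{thm:equiv}).
\end{enumerate}
In contrast, a $(2-\eps)$-approximation for symmetric submodular $k$-partition needs $n^{\Omega(\eps k)}$ oracle queries when $n\ge k^3$ and $\eps k$ is large (Theorem \ref{thm:lower}).

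The first result raises the polynomial-time gain over $2$ from order $1/k$ to order $1/\log k$. The second shows that, for every $\delta>0$, some constant factor below $2$ is achievable in time $2^{O(k^\delta)}n^{O(1)}$. In particular, such a factor is achievable in polynomial time whenever $k$ is bounded by a fixed power of $\log n$. The form of this running time is likely to be right. If the Small Set Expansion Hypothesis and the Exponential Time Hypothesis both hold, then \cite{Ma18} rules out time $2^{k^{o(1)}}n^{O(1)}$ for every constant factor below $2$.

We do not decide whether a constant factor below $2$ is achievable in polynomial time. The third result shows that this question is exactly the small-set expansion question stated above. We also note that our constants $\kappa$ and $\eps_0$ are very small, so the improvements are asymptotic.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
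\hline
Approach & Factor & Running time\\
\hline
Greedy splitting \cite{SV95} & $2-2/k$ & $n^{O(1)}$\\
Principal partition sequence \cite{NRP96,RS08} & $2-2/n$ & $n^{O(1)}$\\
\textbf{Theorem \ref{thm:main}} & $2-\Omega(1/\log k)$ & $n^{O(1)}$\\
\hline
Splitting by minimum $h$-cuts \cite{XCY11} & $2-\eps$ & $n^{O(1+\eps k)}$\\
Parameterized approximation \cite{GLL18b} & $1.81$ & $2^{O(k^2)}n^{O(1)}$\\
Parameterized scheme \cite{LSS20} & $1+\eps$ & $(k/\eps)^{O(k)}n^{O(1)}$\\
\textbf{Theorem \ref{thm:main}} & $2-\eps$ & $2^{O(k^{O(\eps)})}n^{O(1)}$\\
\hline
\end{tabular}
\caption{Approximation factors for minimum $k$-cut. Here $\eps>0$ is a small constant.}
\label{tab:factors}
\end{table}

The idea of the reduction is as follows. The principal partition sequence provides a partition with fewer than $k$ parts and a price $\lambda$. The lower bound on $\OPT$ charges $\lambda$ for each missing part, and one can always create a further part for $2\lambda$. If this approach loses a factor close to $2$, then the optimum pays only about $\lambda$ per missing part. An uncrossing argument shows that it continues to do so after we have created up to half of the missing parts in any way we like. Suppose that we cannot create one, two, or three parts at a price noticeably below $2\lambda$ each. Then the optimum splits some current part into pieces that are almost all near-minimum cuts, and these pieces share almost all of their boundary edges with one another. They therefore form a non-expanding set in an auxiliary graph whose vertices are near-minimum cuts. Any set of constant density in that graph yields new parts at a discount.

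\vspace{2mm}
\noindent\textbf{Organization.} Section \ref{sec:alg} describes the algorithm. Section \ref{sec:analysis} proves the reduction, gives the small-set expansion subroutine, and proves the equivalence. Section \ref{sec:lower} contains the oracle lower bound.

\subsection{Related work}
The closest earlier work is that of Gupta, Lee, and Li \cite{GLL18a}. We take two ideas from it. The first is that near-minimum cuts are laminar when there is no cheap $4$-cut. The second is that one should then look for savings among siblings in the laminar family. They reach the laminar case by greedy splitting combined with guessing, and they solve it using a parameterized algorithm for partial vertex cover. Both stages take time exponential in $k$. We use the principal partition sequence in place of the first stage, and we show that the second stage only has to handle instances of density close to $1$.

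Our subroutine for such instances follows the dichotomy of Arora, Barak, and Steurer \cite{ABS15}: either a short random walk finds a small non-expanding set, or the top of the spectrum is simple enough to permit enumeration. The random walk half is standard; see also \cite{OT12,KL12}. In the other half we use Maurey's sampling argument \cite{Pis81} and region growing \cite{LR99} instead of subspace enumeration. This makes the superpolynomial part of the running time depend only on the size of the set. The ``only if'' direction of Theorem \ref{thm:equiv} adapts Manurangsi's reduction \cite{Ma18}, and Theorem \ref{thm:lower} adapts the constructions of Svitkina and Fleischer \cite{SF11} and Santiago \cite{San21}.

Our first result is analogous to the $2-o(1)$ factors known for vertex cover \cite{Kar09}. For exact algorithms for minimum $k$-cut, see \cite{GHLL22,LV26}. For recent work on exact submodular $k$-partition with small $k$, see \cite{LSX26}, and for a version of the principal partition sequence with two terminals, see \cite{BCKS25}.

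\section{Principal partition sequence based algorithm}\label{sec:alg}
We first fix notation. Parts of a partition are always non-empty. For disjoint sets $X,Y\subseteq V$, let $w(X,Y)$ be the weight of the edges between them. For $S\subseteq K\subseteq V$, let $d_K(S):=w(S,K\setminus S)$. For $h\ge1$, an \emph{$h$-split} of $K$ is a partition of $K$ into $h+1$ pieces. Its \emph{cost} is the weight of the edges between different pieces, which equals half the sum of $d_K$ over the pieces. Its \emph{rate} is its cost divided by $h$. Applying an $h$-split to a part of a partition $\cQ$ increases $|\cQ|$ by $h$ and increases $c(\cQ)$ by the cost of the split. For $h\le3$, a minimum-cost $h$-split can be found in polynomial time \cite{GH94}. Running times suppress factors polynomial in the encoding length of the numbers in the input.

We need only the following property of the principal partition sequence. It is the case of \cite[Theorem 2.1]{CW23} in which the submodular function is half the cut function.

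\begin{theorem}[\cite{Na91,NRP96}]\label{thm:pps}
One can compute in polynomial time partitions $\cP_1,\ldots,\cP_r$ of $V$ and numbers $b_1,\ldots,b_{r-1}$ with the following properties. The partition $\cP_1$ is $\{V\}$, and $\cP_r$ consists of singletons. For each $i<r$, the partition $\cP_{i+1}$ properly refines $\cP_i$, and both of them minimize $c(\cP)-b_i|\cP|$ over all partitions $\cP$ of $V$.
\end{theorem}

A member of this sequence with exactly $k$ parts is an optimal solution. If there is none, choose $i$ with $|\cP_i|<k<|\cP_{i+1}|$ and write
\[
\cP^-:=\cP_i,\qquad \cP^+:=\cP_{i+1},\qquad \lambda:=b_i,\qquad a:=k-|\cP^-|.
\]
We have $\lambda\ge0$, because $\cP^+$ refines $\cP^-$ and both are minimizers. The algorithm starts from $\cP^-$ and applies splits until there are $k$ parts.

\vspace{2mm}
\noindent\textbf{The subroutine and the constants.} Fix $g,\eta_0\in(0,1/2]$. A \emph{finder} takes a substochastic matrix $A$, an integer $m$, and a number $\eta\le\eta_0$. It either reports failure or returns a set of size at most $m$ and density at least $g$, and it does not fail if the promise of $\SSE(\eta,g)$ holds. Define
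\begin{equation}\label{eq:constants}
m_0:=\lceil 8/\eta_0\rceil,\qquad
\beta:=\min\left\{\frac{g}{32},\ \frac{1}{4(m_0+1)}\right\},\qquad
C:=\frac{36}{\beta},\qquad
\eps_0:=\frac{\eta_0}{2C}.
\end{equation}
Given $\eps\in(0,\eps_0]$, our target rate is
\[
\tau:=(2-2\eps)\lambda.
\]
The next proposition lets us shrink a dense set.

\begin{proposition}\label{prop:peel}
Let $A$ be substochastic, let $T$ be a set of indices, and let $2\le p\le|T|$. One can find in polynomial time a set $T'\subseteq T$ with $|T'|=p$ and $\dens(T')\ge \frac{p}{2|T|}\dens(T)$.
\end{proposition}
\begin{proof}
Repeatedly delete an element of least degree within the current set. A deletion from a set of size $i$ keeps at least a $1-2/i$ fraction of the weight. Thus $A(T')\ge\frac{p(p-1)}{|T|(|T|-1)}A(T)$, and the bound follows from $p-1\ge p/2$.
\end{proof}

\noindent\textbf{The auxiliary graphs.} Call a set $K\subseteq V$ \emph{stiff} if every $h$-split of $K$ with $h\le3$ has rate greater than $\tau$. For a stiff set $K$, fix a root $r_K\in K$ and let
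\[
\cL_K:=\{S:\ \emptyset\ne S\subseteq K\setminus\{r_K\},\ d_K(S)\le(1+\beta)\tau\}.
\]

\begin{lemma}\label{lem:laminar}
Let $K$ be stiff. Then $\cL_K$ is laminar and can be computed in polynomial time. Moreover, for $S,S'\in\cL_K$,
\begin{enumerate}[(i)]
\item if $S\cap S'=\emptyset$, then $w(S,S')<2\beta\tau$, and
\item if $S\subsetneq S'$, then $w(S,K\setminus S')<2\beta\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $S\cap S'$, $S\setminus S'$, and $S'\setminus S$ are all non-empty. Together with $K\setminus(S\cup S')$, which contains the root, they form a $3$-split of cost at most $2(1+\beta)\tau\le3\tau$. This contradicts stiffness, so $\cL_K$ is laminar.

In case (i), the $2$-split $\{S,S',K\setminus(S\cup S')\}$ costs $d_K(S)+d_K(S')-w(S,S')$. In case (ii), the $2$-split $\{S,S'\setminus S,K\setminus S'\}$ costs $d_K(S)+d_K(S')-w(S,K\setminus S')$. Both costs exceed $2\tau$, which gives the two bounds.

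By laminarity, $|\cL_K|\le2|K|$. To list the members that contain a given vertex, decide the membership of the other vertices one at a time. A minimum cut computation tells whether the decisions made so far extend to a member, so the search has no dead ends.
\end{proof}

The \emph{parent} of $S\in\cL_K$ is the smallest set in $\cL_K\cup\{K\}$ that properly contains $S$. For distinct disjoint $S,S'\in\cL_K$, define
\[
\widehat w(S,S'):=\frac{w(S,S')}{\max\{d_K(S),d_K(S')\}}.
\]
For $X\in\cL_K\cup\{K\}$, let $A_X$ be the matrix indexed by the children of $X$ that has off-diagonal entries $\widehat w(S,S')$ and zero diagonal. The children are pairwise disjoint, so $A_X$ is substochastic. Stiffness gives $d_K(S)>\tau$, and hence
\begin{equation}\label{eq:what}
\tau\,\widehat w(S,S')\le w(S,S').
\end{equation}

\begin{algorithm}[ht]
\caption{Principal partition sequence based algorithm with a finder}\label{alg:main}
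\begin{algorithmic}
\STATE \textbf{Input:} A weighted graph $G$, an integer $k$, and $\eps\in(0,\eps_0]$.
\STATE \textbf{Output:} A partition of $V$ into $k$ parts.
\STATE Compute the sequence of Theorem \ref{thm:pps}. If one of its members has $k$ parts, return it.
\STATE Set $\cQ:=\cP^-$.
\WHILE{$|\cQ|<k$}
\STATE Set $\rho:=k-|\cQ|$.
\STATE For each $K\in\cQ$ and each $1\le h\le\min\{3,\rho,|K|-1\}$, list a minimum-cost $h$-split of $K$.
\IF{$\rho\ge3$ and every listed split has rate greater than $\tau$}
\FOR{each $K\in\cQ$, each $X\in\cL_K\cup\{K\}$, and each integer $m$ with $m_0\le m\le4k$}
\STATE Call the finder on $(A_X,\,m,\,C\eps+4/m)$.
\IF{it returns a set $T$ of children of $X$}
\STATE If $|T|>\rho$, shrink $T$ to $\rho$ members using Proposition \ref{prop:peel}.
\STATE List the split of $K$ whose pieces are the members of $T$ and the rest of $K$.
\ENDIF
\ENDFOR
\ENDIF
\STATE Apply a listed split of minimum rate to $\cQ$.
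\ENDWHILE
\STATE Return $\cQ$.
\end{algorithmic}
\end{algorithm}

The procedure is given as Algorithm \ref{alg:main}. The finder is called only when all parts of $\cQ$ are stiff, so Lemma \ref{lem:laminar} applies. The ``rest of $K$'' contains $r_K$ and is therefore non-empty. Every listed split adds at most $\rho$ parts, so the output has exactly $k$ parts.

\section{Approximation factor analysis}\label{sec:analysis}
We may assume that no member of the principal partition sequence has $k$ parts. We begin with two lemmas that hold throughout the execution. Section \ref{sec:reduction} bounds the approximation factor, Section \ref{sec:finder} constructs a finder, and Section \ref{sec:equiv} proves the equivalence.

Define the \emph{excess} of a partition $\cR$ of $V$ by
\[
\ex(\cR):=\big(c(\cR)-\lambda|\cR|\big)-\big(c(\cP^-)-\lambda|\cP^-|\big).
\]
By Theorem \ref{thm:pps}, every excess is non-negative and $\ex(\cP^+)=0$. Let $\cP^*$ be an optimal $k$-partition. Then
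\begin{equation}\label{eq:opt}
\OPT=c(\cP^-)+\lambda a+\ex(\cP^*).
\end{equation}
The first lemma says that a partition of small excess offers a split of rate close to $\lambda$ to every partition with substantially fewer parts.

\begin{lemma}\label{lem:uncross}
Let $\cQ$ and $\cR$ be partitions of $V$ with $|\cQ|<|\cR|$. Then some part of $\cQ$ has a split of cost at most $c(\cR)$ and rate at most
\[
\lambda+\frac{\ex(\cR)}{|\cR|-|\cQ|}.
\]
\end{lemma}
\begin{proof}
Let $\cQ\wedge\cR$ be the coarsest common refinement and $\cQ\vee\cR$ the finest common coarsening. An edge cut by $\cQ\wedge\cR$ is cut by at least one of $\cQ$ and $\cR$, and an edge cut by $\cQ\vee\cR$ is cut by both. Hence
\[
c(\cQ\wedge\cR)+c(\cQ\vee\cR)\le c(\cQ)+c(\cR).
\]
Consider the bipartite graph that joins each part of $\cQ$ to the parts of $\cR$ that it meets. It has $|\cQ|+|\cR|$ vertices, $|\cQ\wedge\cR|$ edges, and $|\cQ\vee\cR|$ components. Hence
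\[
|\cQ\wedge\cR|+|\cQ\vee\cR|\ge|\cQ|+|\cR|.
\]
Since $\lambda\ge0$ and $\ex(\cQ\vee\cR)\ge0$, these inequalities give $\ex(\cQ\wedge\cR)\le\ex(\cQ)+\ex(\cR)$. With $J:=|\cQ\wedge\cR|-|\cQ|$, this reads
\[
c(\cQ\wedge\cR)-c(\cQ)\le\lambda J+\ex(\cR).
\]
The partition $\cQ\wedge\cR$ arises from $\cQ$ by splitting some of its parts. These splits add $J\ge|\cR|-|\cQ|$ parts in total, so one of them has rate at most $\lambda+\ex(\cR)/J$. Every edge that it cuts is cut by $\cR$.
\end{proof}

\begin{lemma}\label{lem:baseline}
In every iteration of Algorithm \ref{alg:main}, some part of $\cQ$ has a $1$-split of cost at most $2\lambda$. In particular, the output costs at most $c(\cP^-)+2\lambda a$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:uncross} with $\cR=\cP^+$ gives a part $K$ with an $h$-split of cost at most $\lambda h$. The values of $d_K$ on its $h+1$ pieces sum to at most $2\lambda h$. So some piece $S$ has $d_K(S)\le2\lambda$.
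\end{proof}

\subsection{Reduction to small-set expansion}\label{sec:reduction}
This subsection proves the following reduction.

\begin{theorem}\label{thm:reduction}
Fix $g,\eta_0\in(0,1/2]$ and define the constants by \eqref{eq:constants}. For every $\eps\in(0,\eps_0]$, Algorithm \ref{alg:main} returns a $k$-partition of cost at most $(2-\eps)\OPT$. It runs in polynomial time apart from polynomially many calls to the finder. Each call has a matrix of order at most $n$, a size bound $m\le4k$, and $\eta=C\eps+4/m\le\eta_0$.
\end{theorem}

The assertions about the running time and the calls follow from Section \ref{sec:alg}. The approximation factor will follow from Lemmas \ref{lem:siblings} and \ref{lem:discount}. The first of these locates a non-expanding set.

\begin{lemma}\label{lem:siblings}
Suppose that $\tau>0$, and let $K$ be a stiff set that has a $j$-split of rate at most $(1+6\eps)\tau/2$. Then there are $X\in\cL_K\cup\{K\}$ and a set $T$ of children of $X$ such that $m_0\le|T|\le j$ and the density of $T$ in $A_X$ is at least $1-C\eps-4/|T|$.
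\end{lemma}
\begin{proof}
Scale the weights so that $\tau=1$; this does not change the matrices $A_X$. Write $d$ for $d_K$. Let $S_0,S_1,\ldots,S_j$ be the pieces of the split, where $r_K\in S_0$. By assumption, $\sum_{i=0}^j d(S_i)\le(1+6\eps)j$, that is,
\begin{equation}\label{eq:slack}
d(S_0)+\sum_{i=1}^j\big(d(S_i)-1\big)\le6\eps j.
\end{equation}
By stiffness, every term on the left is positive.

Call a piece \emph{good} if it belongs to $\cL_K$, and let $\cG$ be the set of good pieces. If $i\ge1$ and $S_i$ is not good, then $d(S_i)-1>\beta$, and consequently $d(S_i)\le\frac2\beta(d(S_i)-1)$. So \eqref{eq:slack} has two consequences. First, $|\cG|\ge j-6\eps j/\beta\ge j/2$. Second, the sum of $d$ over the pieces that are not good, including $S_0$, is at most $12\eps j/\beta$.

Below, sums over pairs range over ordered pairs of distinct good pieces. By the second consequence,
\[
\sum_{(S,S')}w(S,S')\ \ge\ \sum_{S\in\cG}d(S)-\frac{12\eps j}{\beta}\ \ge\ |\cG|-\frac{12\eps j}{\beta}.
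\]
Since $1-1/x\le x-1$ for $x>0$, we have
\[
w(S,S')-\widehat w(S,S')\le w(S,S')\big((d(S)-1)+(d(S')-1)\big).
\]
Summed over all pairs, the right side is at most $2\sum_{S\in\cG}d(S)(d(S)-1)$. By \eqref{eq:slack} and $d(S)\le2$, this is at most $24\eps j\le6\eps j/\beta$. Therefore
\begin{equation}\label{eq:total}
\sum_{(S,S')}\widehat w(S,S')\ \ge\ |\cG|-\frac{18\eps j}{\beta}\ \ge\ (1-C\eps)|\cG|.
\end{equation}

We now group the good pieces by their parents. For $X\in\cL_K\cup\{K\}$, let $T_X$ be the set of good pieces with parent $X$, and let
\[
e_X:=\sum_{S\in T_X}w(S,K\setminus X).
\]
We have $e_X\le d(X)\le2$, and Lemma \ref{lem:laminar}(ii) gives $e_X\le2\beta|T_X|$. (For $X=K$, we have $e_X=0$.)

Let $S$ and $S'$ be good pieces with different parents $X$ and $X'$. Since $S\subseteq X$ and $S\cap S'=\emptyset$, laminarity shows that either $S'\cap X=\emptyset$ or $S'\subsetneq X$. In the latter case $X'\subseteq X$. The same holds with the roles exchanged. As $X\ne X'$, we conclude that $S'\cap X=\emptyset$ or $S\cap X'=\emptyset$. So the edges between $S$ and $S'$ are counted in $e_X$ or in $e_{X'}$. Together with \eqref{eq:what} and \eqref{eq:total}, this gives
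\[
\sum_X\big(A_X(T_X)+2e_X\big)\ \ge\ (1-C\eps)\sum_X|T_X|.
\]
Hence there is an $X$ such that $m:=|T_X|\ge1$ and
\begin{equation}\label{eq:oneparent}
A_X(T_X)+2e_X\ge(1-C\eps)m.
\end{equation}
Since $e_X\le2$, the density of $T_X$ is at least $1-C\eps-4/m$. Clearly $m\le j$.

It remains to bound $m$ from below. By Lemma \ref{lem:laminar}(i) and \eqref{eq:what}, every entry of $A_X$ is less than $2\beta$. So the left side of \eqref{eq:oneparent} is at most $2\beta m(m-1)+4\beta m=2\beta m(m+1)$. The right side is at least $m/2$. Thus $m+1\ge1/(4\beta)\ge m_0+1$.
\end{proof}

The next lemma shows that, whenever the bound of Lemma \ref{lem:baseline} is not good enough, the first half of the missing parts are created at the target rate.

\begin{lemma}\label{lem:discount}
Suppose that $c(\cP^-)+2\lambda a>(2-\eps)\OPT$. Then every iteration of Algorithm \ref{alg:main} with $\rho>a/2$ applies a split of rate at most $\tau$.
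\end{lemma}
\begin{proof}
By \eqref{eq:opt}, the hypothesis is equivalent to $c(\cP^-)+2\ex(\cP^*)<\eps\,\OPT$. Using \eqref{eq:opt} again, we obtain $\OPT\le\lambda a+\eps\,\OPT$. Therefore
\begin{equation}\label{eq:tight}
\OPT\le2\lambda a\qquad\text{and}\qquad\ex(\cP^*)\le\eps\lambda a.
\end{equation}

Consider an iteration with $\rho>a/2$. We may assume that all splits listed before the calls to the finder have rate greater than $\tau$. In particular, every $1-$split of every part of $\cQ$ costs more than $\tau$. By Lemma \ref{lem:baseline}, this forces $\lambda>0$, and so $\tau\ge\lambda>0$.

Apply Lemma \ref{lem:uncross} with $\cR=\cP^*$. By \eqref{eq:tight} and $\rho>a/2$, some part $K\in\cQ$ has a $j$-split of cost at most $2\lambda a$ and rate at most
\[
\lambda+\frac{\eps\lambda a}{\rho}\le(1+2\eps)\lambda\le(1+6\eps)\frac\tau2.
\]
Each of the $j+1$ pieces has $d_K$-value greater than $\tau$, so this split costs more than $(j+1)\tau/2$. Comparing with the bound on its cost gives $j<4a$. Comparing with the bound on its rate gives $j>1/(6\eps)$. Since $\eps\le1/144$, we get
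\[
\rho>\frac a2>\frac j8>\frac1{48\eps}\ge3.
\]
Thus all parts of $\cQ$ are stiff, and the algorithm proceeds to call the finder.

Let $X$ and $T$ be given by Lemma \ref{lem:siblings}, and let $m:=|T|$. Then $m_0\le m\le j<4k$, so the algorithm makes the call $(A_X,m,C\eps+4/m)$, and the promise holds for this call. The finder returns a set of density at least $g$ and size at most $m<8\rho$. After the shrinking step, we have a set $T'$ of size $p\le\rho$ and density at least $g/16$. By \eqref{eq:what}, the corresponding $p$-split of $K$ costs
\[
\sum_{S\in T'}d_K(S)-\frac12\sum_{\substack{S,S'\in T'\\ S\ne S'}}w(S,S')
\ \le\ (1+\beta)\tau p-\frac\tau2A_X(T')
\ \le\ \Big(1+\beta-\frac g{32}\Big)\tau p
\ \le\ \tau p.
\]
So a split of rate at most $\tau$ is listed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
If $c(\cP^-)+2\lambda a\le(2-\eps)\OPT$, then Lemma \ref{lem:baseline} suffices. Otherwise, the iterations with $\rho>a/2$ create at least $a/2$ parts, and by Lemma \ref{lem:discount} they do so at rate at most $(2-2\eps)\lambda$. The remaining parts are created at rate at most $2\lambda$. By \eqref{eq:opt}, the output costs at most
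\[
c(\cP^-)+(2-\eps)\lambda a\le(2-\eps)\OPT.\qedhere
\]
\end{proof}

\subsection{Polynomial-time and subexponential-time algorithms}\label{sec:finder}
We now prove our main algorithmic result.

\begin{theorem}\label{thm:main}
There are absolute constants $\eps_0,\gamma>0$ such that, for every $\eps\in(0,\eps_0]$, minimum $k$-cut has a deterministic $(2-\eps)$-approximation with running time
\[
n^{O(1)}\cdot\min\Big\{n,\ k^{O(\eps^{-1}\log k)}\Big\}^{O(k^{\gamma\eps})}.
\]
In particular,
\begin{enumerate}[(i)]
\item the factor $2-\eps_0/\lceil\log_2k\rceil$ is achievable in polynomial time, and
\item for fixed $\eps$, the factor $2-\eps$ is achievable in time $2^{O(k^{2\gamma\eps})}n^{O(1)}$.
\end{enumerate}
\end{theorem}

The theorem follows by combining Theorem \ref{thm:reduction} with the finder of the next lemma.

\begin{lemma}\label{lem:finder}
Let $1/m\le\eta\le10^{-3}$. For matrices of order $N$ and size bound $m$, the problem $\SSE(\eta,1/256)$ can be solved deterministically in time
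\[
(Nm)^{O(1)}\cdot\min\Big\{N,\ m^{O(\eta^{-1}\log m)}\Big\}^{O(m^{8000\eta})}.
\]
\end{lemma}
\begin{proof}
Let $P:=(I+A)/2$. This matrix is symmetric and non-negative, its row sums are at most $1$, and its eigenvalues lie in $[0,1]$. Let $\one_v$ and $\one_B$ denote indicator vectors, and let $\|\cdot\|$ denote the Euclidean norm. A \emph{level set} of a vector $x$ is a non-empty set of the form $\{v:x_v\ge z\}$.

Set $t:=8\lceil\log_2(2m)\rceil$. Since $m\ge1000$, we have $t\le10\log_2m$. Choose an integer $q$ with $10m^{4000\eta}\le q\le20m^{4000\eta}$, and set
\[
s:=25q^2,\qquad F:=qP^t(I+qP^t)^{-1},\qquad R:=\lceil2\eta^{-1}\ln m\rceil.
\]
Call a pair $uv$ \emph{heavy} if $A_{uv}\ge\eta/m$. Let $\Gamma(u)$ be the set of indices that can be reached from $u$ by a path of at most $R$ heavy pairs. Every index lies in at most $m/\eta\le m^2$ heavy pairs, so $|\Gamma(u)|\le\min\{N,(1+m^2)^R\}$.

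The algorithm examines two kinds of candidates:
\begin{enumerate}[(a)]
\item the level sets of $P^i\one_v$, for all indices $v$ and all $0\le i<t$;
\item the level sets of $F\one_{v_1}+\cdots+F\one_{v_s}$, for all indices $u$ and all $v_1,\ldots,v_s\in\Gamma(u)$.
\end{enumerate}
It shrinks each candidate with more than $m$ elements to size $m$ using Proposition \ref{prop:peel}. It returns any resulting set of density at least $1/256$, and it reports failure if there is none. All arithmetic is rational, and the running time is as stated. By Proposition \ref{prop:peel}, it suffices to show that some candidate has size at most $16m$ and density at least $1/8$. Claims \ref{cl:walk} and \ref{cl:seeds} show this in two complementary cases.

\begin{claim}\label{cl:walk}
If $\|P^t\one_v\|^2\ge1/(2m)$ for some $v$, then some candidate of kind (a) has size at most $16m$ and density at least $1/8$.
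\end{claim}
\begin{proof}
The numbers $\|P^i\one_v\|^2$ are non-increasing in $i$ and start at $1$. So for some $i<t$, the vector $x:=P^i\one_v$ satisfies $\|x\|^2\ge1/(2m)$ and
\[
\|Px\|^2\ge(2m)^{-1/t}\|x\|^2\ge\tfrac78\|x\|^2.
\]
Since $P^2\preceq P$, we get $x^{\top}Px\ge\frac78\|x\|^2$, that is, $x^\top Ax\ge\frac34\|x\|^2$. Also, $x\ge0$ and $\|x\|_1\le1$.

Let $\theta:=\|x\|^2/8$ and $y_u:=\max\{x_u-\theta,0\}$. The support of $y$ has size at most $1/\theta\le16m$. Since the entries of $x-y$ lie in $[0,\theta]$,
\[
x^\top Ax-y^\top Ay=(x-y)^\top A(x+y)\le2\theta.
\]
Thus $y^\top Ay\ge\|x\|^2/2\ge\|y\|^2/2$, and in particular $y\ne0$. By the Cauchy--Schwarz inequality,
\[
(y^\top Ay)^2\le\Big(\sum_{u,u'}A_{uu'}\min\{y_u^2,y_{u'}^2\}\Big)\Big(\sum_{u,u'}A_{uu'}\max\{y_u^2,y_{u'}^2\}\Big).
\]
The second factor is at most $2\|y\|^2$, so the first is at least $\|y\|^2/8$. For $z>0$, let $Y_z:=\{u:y_u^2\ge z\}$. The first factor equals $\int_0^\infty A(Y_z)\,dz$, while $\|y\|^2=\int_0^\infty|Y_z|\,dz$. Hence some non-empty $Y_z$ has density at least $1/8$. It is a level set of $x$ contained in the support of $y$.
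\end{proof}

For the other case, we first make the promised set local.

\begin{claim}\label{cl:ball}
If the promise holds, then there are an index $u$ and a set $B\subseteq\Gamma(u)$ with $|B|\le m$ and $\dens(B)\ge1-4\eta$.
\end{claim}
\begin{proof}
Let $T$ be a set with $|T|\le m$ and $\dens(T)\ge1-\eta$. Pairs that are not heavy contribute at most $\eta|T|$ to $A(T)$.

We partition $T$ into clusters. Pick an unclustered $u\in T$, and let $B_i$ be the ball of radius $i$ around $u$ in the graph of heavy pairs on the unclustered elements of $T$. Take the least $i$ with $|B_{i+1}|\le(1+\eta)|B_i|$, and make $B_i$ a cluster. We have $(1+\eta)^i\le m$, so $i\le R$ and $B_i\subseteq\Gamma(u)$. Every heavy pair between $B_i$ and the elements that remain unclustered has an end in $B_{i+1}\setminus B_i$. Hence these pairs have total weight at most $\eta|B_i|$.

When all of $T$ is clustered, the heavy pairs between different clusters contribute at most $2\eta|T|$ to $A(T)$. So the sum of $A(B)$ over the clusters $B$ is at least $(1-4\eta)|T|$, and some cluster is as required.
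\end{proof}

\begin{claim}\label{cl:seeds}
If the promise holds and $\|P^t\one_v\|^2<1/(2m)$ for all $v$, then some candidate of kind (b) has size at most $2m$ and density at least $1/4$.
\end{claim}
\begin{proof}
Let $B$ be as in Claim \ref{cl:ball} and let $b:=|B|$. We first show that $F$ nearly fixes $\one_B$. We have
\[
\one_B^\top(I-P)\one_B=\tfrac12\big(b-A(B)\big)\le2\eta b.
\]
So the component of $\one_B$ in the eigenspaces of $P$ with eigenvalue less than $1-200\eta$ has squared norm at most $b/100$. On an eigenspace with eigenvalue $\mu$, the matrix $I-F$ acts as multiplication by $1/(1+q\mu^t)\le1$. If $\mu\ge1-200\eta$, then
\[
\mu^t\ge2^{-400\eta t}\ge m^{-4000\eta},
\]
where we used $1-x\ge2^{-2x}$ for $0\le x\le1/2$. For such $\mu$, the multiplier is at most $1/10$. Therefore
\begin{equation}\label{eq:filter}
\|\one_B-F\one_B\|^2\le\frac b{100}+\frac b{100}=\frac b{50}.
\end{equation}

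Next we show that $F\one_B$ is well approximated by few columns of $F$. Since $F^2\preceq q^2P^{2t}$, every $v$ satisfies $\|F\one_v\|^2\le q^2/(2m)$. Choose $v_1,\ldots,v_s$ independently and uniformly from $B$, and let $x:=\frac bs\sum_{i=1}^sF\one_{v_i}$. Then $\mathbb{E}[x]=F\one_B$ and
\[
\mathbb{E}\,\|x-F\one_B\|^2\le\frac{b^2}{s}\cdot\frac{q^2}{2m}\le\frac b{50}.
\]
Fix a choice for which $\|x-F\one_B\|^2\le b/50$. By \eqref{eq:filter}, we have $\|x-\one_B\|^2\le0.08b$.

Let $Y:=\{v:x_v\ge1/2\}$. Each element of the symmetric difference of $Y$ and $B$ contributes at least $1/4$ to $\|x-\one_B\|^2$. So the symmetric difference has at most $0.32b$ elements. Hence $|Y|\le1.32b$ and
\[
A(Y)\ge A(B)-2|B\setminus Y|\ge(1-4\eta-0.64)b\ge0.35b.
\]
The set $Y$ is a candidate of kind (b), and its density is at least $1/4$.
\end{proof}
This proves Lemma \ref{lem:finder}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
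Apply Theorem \ref{thm:reduction} with $g=1/256$ and $\eta_0=10^{-3}$, using Lemma \ref{lem:finder} as the finder. Each call has $m\le4k$ and $\eta=C\eps+4/m$, which lies between $1/m$ and $10^{-3}$. Since $m^{1/m}$ is bounded, we have $m^{8000\eta}=O(k^{\gamma\eps})$ with $\gamma:=8000C$. Moreover, $m^{O(\eta^{-1}\log m)}\le k^{O(\eps^{-1}\log k)}$. This gives the stated running time.

For (i), the choice $\eps=\eps_0/\lceil\log_2k\rceil$ gives $k^{\gamma\eps}=O(1)$, and we use the first term of the minimum. For (ii), we use the second term and the bound $\eps^{-1}k^{\gamma\eps}\log^2k=O(k^{2\gamma\eps})$, valid for fixed $\eps$.
\end{proof}

\begin{remark}
A factor of $2-\Omega(1/\log k)$ needs only the candidates of kind (a). Indeed, if $|T|\le m$ and $\dens(T)\ge1-\eta$, then Jensen's inequality gives $\|P^t\one_T\|^2\ge(1-\eta/2)^{2t}|T|\ge(1-\eta t)|T|$. By the triangle inequality, some $v\in T$ has $\|P^t\one_v\|^2\ge(1-\eta t)/m$. If $\eps\le1/(40C\log_2(4k))$, then $\eta t\le1/2$ in every call, so Claim \ref{cl:walk} applies whenever the promise holds. The resulting algorithm uses only the principal partition sequence, minimum cuts into at most four parts, and random walks of logarithmic length.
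\end{remark}

\subsection{Equivalence with small-set expansion}\label{sec:equiv}
Theorem \ref{thm:reduction} turns any finder into an algorithm for minimum $k$-cut. We now show that the converse also holds.

\begin{theorem}\label{thm:equiv}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item For some constant $\eps>0$, minimum $k$-cut has a polynomial-time $(2-\eps)$-approximation.
\item For some constants $\eta,g>0$, the problem $\SSE(\eta,g)$ is solvable in polynomial time.
\end{enumerate}
More precisely, for $0<\eps\le1$, a $(2-\eps)$-approximation solves $\SSE(\eps/16,\eps^2/128)$ with polynomial overhead.
\end{theorem}
\begin{proof}
Suppose that (ii) holds. We may assume that $\eta,g\le1/2$. We obtain a finder with $\eta_0=\eta$ by running the given algorithm with a polynomial time limit and checking its output. Theorem \ref{thm:reduction} now gives (i).

Conversely, suppose that we have a $(2-\eps)$-approximation, and let $\eta:=\eps/16$. Given $(A,m)$, form the graph whose edge weights are the entries of $A$. Add a new vertex $r$, and join each old vertex $v$ to $r$ by an edge of weight $1+\eta-\sum_uA_{uv}$. Every old vertex now has degree $1+\eta$.

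Let $T$ be the promised set and let $p:=|T|$. Then $2\le p\le m$, and we can try all values of $p$. The partition consisting of the singletons of $T$ and one further part costs
\[
(1+\eta)p-\tfrac12A(T)\le\tfrac12(1+3\eta)p.
\]
So for $k=p+1$, the approximation algorithm returns a partition of cost at most
\[
(1-\eps/2)(1+3\eta)p\le(1-\eps/4)p.
\]
Let $Y$ be the union of its parts that do not contain $r$. Then $|Y|\ge p$, and every edge leaving $Y$ is cut. Hence
\[
(1+\eta)|Y|-A(Y)\le(1-\eps/4)p.
\]
Since $A(Y)\le|Y|$, this gives $|Y|\le p/\eta\le16m/\eps$. Since $p\le|Y|$, it also gives $\dens(Y)\ge\eps/4$. If $|Y|>m$, then Proposition \ref{prop:peel} yields a subset of size $m$ and density at least $\eps^2/128$.
\end{proof}

\section{Lower bound for symmetric submodular functions}\label{sec:lower}
In symmetric submodular $k$-partition, we have oracle access to a non-negative submodular function $f$ on $V$ with $f(S)=f(V\setminus S)$ for all $S$. We seek a $k$-partition that minimizes the sum of $f$ over its parts. The factor $2-2/n$ of the principal partition sequence carries over from graphs to this setting \cite{CW23}. We show that Theorem \ref{thm:main} does not.

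\begin{theorem}\label{thm:lower}
Let $k\ge2$, $n\ge2k^2$, and $0<\eps\le1$. Suppose that a randomized algorithm makes at most $Q$ queries and returns a $(2-\eps)$-approximate $k$-partition with probability at least $1/2$, for every non-negative symmetric submodular function on $n$ elements. Then
\[
Q+k\ \ge\ \frac14\Big(\frac{n}{2k^2}\Big)^{\eps(k-1)/2}.
\]
\end{theorem}
\begin{proof}
Let $p:=k-1$ and $b:=\lfloor\eps p/2\rfloor$. For a $p$-element set $Z\subseteq V$, define
\[
h_0(S):=\min\{|S|,p\}\qquad\text{and}\qquad h_Z(S):=\min\{|S|,\ p,\ b+|S\setminus Z|\}.
\]
The function $h_Z$ is the truncation at $p$ of the partition matroid rank function $\min\{|S\cap Z|,b\}+|S\setminus Z|$. So $h_0$ and $h_Z$ are rank functions of matroids of rank $p$. Therefore
\[
f_0(S):=h_0(S)+h_0(V\setminus S)-p\qquad\text{and}\qquad f_Z(S):=h_Z(S)+h_Z(V\setminus S)-p
\]
are non-negative, symmetric, and submodular.

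Since $n\ge2p$, we have $f_0(S)=\min\{|S|,n-|S|,p\}$. We claim that every $k$-partition has $f_0$-value at least $2p$. If some part has at least $p$ elements, then it contributes $p$, and each of the other $p$ parts contributes at least $1$. Otherwise, the value is $n$. On the other hand, the singletons of $Z$ together with $V\setminus Z$ have $f_Z$-value at most $p+b$, and $(2-\eps)(p+b)<2p$.

If $h_Z(S)\ne h_0(S)$, then $|S\cap Z|>b$ and $|S\setminus Z|<p$, and hence $|S|<2p$. Choose $Z$ uniformly at random. For a fixed set $S$, this event has probability at most
\[
(2p)^{b+1}(p/n)^{b+1}\le(2k^2/n)^{b+1}.
\]

Fix the random choices of the algorithm and run it on $f_0$. Its queries and the parts of its output form at most $Q+k$ sets. If $f_Z$ agrees with $f_0$ on all of these sets, then the algorithm returns the same partition on $f_Z$, and that partition is not $(2-\eps)$-approximate. Averaging over the random choices gives
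\[
\tfrac12\le2(Q+k)(2k^2/n)^{b+1}.
\]
The theorem follows, since $b+1\ge\eps(k-1)/2$.
\end{proof}

Thus, when $k\le n^{1/3}$, polynomially many queries cannot give a factor of $2-\omega(1/k)$ for symmetric submodular functions. Nor can $F(k)\,n^{O(1)}$ queries give any constant factor below $2$, whatever the function $F$.

\section{Conclusion}\label{sec:conclusion}
For graphs, the instances on which the principal partition sequence loses a factor close to $2$ are small-set expansion instances, once a few cheap splits have been excluded. Algorithms for small-set expansion therefore carry over to minimum $k$-cut. They give factor $2-\Omega(1/\log k)$ in polynomial time and a constant factor below $2$ in subexponential time, and a constant improvement in polynomial time is equivalent to solving $\SSE(\eta,g)$ for some constants $\eta,g>0$.

Three questions remain. The first is to determine the best factor achievable in time $2^{o(k)}n^{O(1)}$. The second is whether Theorem \ref{thm:equiv} holds for the version of small-set expansion in which the set is a fixed fraction of the vertices. The third is whether our improvements extend to Steiner $k$-cut, where every part must contain a terminal.

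\end{document}
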